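\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[vmargin=1in, hmargin=1.25in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\rank}{rk}
\newcommand\Torelli{\mathcal{I}}
\newcommand\cM{\mathcal{M}}
\newcommand\Z{\mathbb{Z}}
\newcommand\bs{\mathbin{\natural}}
\newcommand{\p}[1]{{\bf #1.}}

\title{A short proof of homological stability\\ for partial Torelli groups}
\author{Claude}
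\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short proof of Putman's homological stability theorem for the subgroup of the
mapping class group that preserves a homomorphism from the surface group to a finitely
generated abelian group or to a finite group. We treat all such homomorphisms at once and
work with relative homology, so no complex adapted to the homomorphism is needed.
The argument recovers Putman's isomorphism range, improves his surjectivity range,
and applies to all virtually polycyclic targets.
\end{abstract}

\section{Introduction}

Write $\Sigma_g^1$ for a compact oriented surface of genus $g$ with connected boundary, and
$\Mod_g$ for its mapping class group relative to the boundary. Attaching a handle gives
an inclusion $\Mod_g \rightarrow \Mod_{g+1}$, which by a theorem of Harer \cite{Harer} is an
isomorphism on $\HH_k$ once $g$ is large. Putman \cite{Putman} established the same
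phenomenon for a family of subgroups that lie between $\Mod_g$ and the Torelli group.
The purpose of this note is to give a simpler proof of his theorem.

\p{Markings}
Let $\Lambda$ be a group. A {\em $\Lambda$-marking} of $\Sigma_g^1$ is a homomorphism
$\mu\colon \pi_1(\Sigma_g^1) \rightarrow \Lambda$, with the basepoint on the boundary. The group
$\Mod_g$ acts on markings by $f(\mu) = \mu \circ f_{\ast}^{-1}$, and the stabilizer of $\mu$ is the
{\em partial Torelli group} $\Torelli(\Sigma_g^1,\mu)$. When $\Lambda$ is abelian, a marking is the
same as a homomorphism $\HH_1(\Sigma_g^1) \rightarrow \Lambda$, which \cite{Putman} calls a
homology marking.

The {\em stabilization} of $\mu$ is the marking $\mu'$ of $\Sigma_{g+1}^1$ that agrees with $\mu$ on
$\Sigma_g^1$ and is trivial on the new handle. Extending mapping classes by the identity induces
\begin{equation}
\label{eqn:stab}
\HH_k(\Torelli(\Sigma_g^1,\mu)) \longrightarrow \HH_k(\Torelli(\Sigma_{g+1}^1,\mu')).
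\end{equation}

\p{Stability}
Let $\rank(A)$ be the least number of generators of an abelian group $A$.

\begin{maintheorem}
\label{maintheorem:abelian}
For every marking $\mu$ with values in a finitely generated abelian group $A$, the map \eqref{eqn:stab} is
bijective for $g \geq (\rank(A)+2)k + 2\rank(A)+2$ and surjective for $g \geq (\rank(A)+2)k+\rank(A)$.
\end{maintheorem}

This is the main theorem of \cite{Putman} (Theorem A there). The isomorphism range is the same as Putman's, while his
surjectivity range begins at $(\rank(A)+2)k+2\rank(A)+1$.

\p{Nonabelian stability}
The next theorem contains \cite[Theorem C]{Putman}, whose isomorphism range is
$g \geq (|\Lambda|+2)k+2|\Lambda|+2$.

\begin{maintheorem}
\label{maintheorem:finite}
For every marking $\mu$ with values in a finite group $\Lambda$, the map \eqref{eqn:stab} is
bijective for $g \geq (|\Lambda|+1)k + 2|\Lambda|$ and surjective for $g \geq (|\Lambda|+1)k+|\Lambda|-1$.
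\end{maintheorem}

\p{A common generalization}
Only one property of the target group matters. Let $d(\Lambda)$ be the least $d \geq 0$ such that the
$\Mod_{d+1}$-orbit of every $\Lambda$-marking of $\Sigma_{d+1}^1$ contains a stabilization, with
$d(\Lambda) = \infty$ if there is no such $d$.

\begin{maintheorem}
\label{maintheorem:general}
Let $\Lambda$ be a group and let $r \geq d(\Lambda)$ be an integer. For every $\Lambda$-marking $\mu$, the map
\eqref{eqn:stab} is bijective for $g \geq (r+2)k+2r+2$ and surjective for $g \geq (r+2)k+r$.
\end{maintheorem}

Elementary arguments give $d(A) \leq \rank(A)$ and $d(\Lambda) \leq |\Lambda|-1$, so this implies
Theorems \ref{maintheorem:abelian} and \ref{maintheorem:finite}. They also show that $d(\Lambda)$ is
finite for every virtually polycyclic $\Lambda$.

\begin{remark}
The paper \cite{Putman} also has an extension to surfaces with several boundary components and
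a non-stability theorem for closed surfaces. We do not reprove those results.
\end{remark}

\p{Proof techniques}
Putman lets $\Torelli(\Sigma_g^1,\mu)$ act on a complex of tethered tori on which $\mu$ vanishes.
His main task is to show that this complex is highly connected, and for that he first proves a
connectivity theorem for complexes of subsurfaces of every genus. He then shows that the partial Torelli
group acts transitively on simplices and applies the stability machine.

We need neither of these connectivity theorems, nor the transitivity. Instead we let all of $\Mod_g$ act on the set of all markings,
and study relative homology groups $R_k(g)$ that measure the failure of stability for every
marking simultaneously. There are three steps.
\begin{itemize}
\item Given stability in lower degrees, and for $g$ large, $R_k(g)$ is spanned by classes obtained from $R_k(g-1)$ by adding
a handle with an arbitrary marking (Lemma \ref{lemma:generate}).
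\item Among any $r+1$ marked handles, one becomes trivially marked after a change of coordinates. This
is what $r \geq d(\Lambda)$ says.
\item Adding a trivially marked handle kills $R_k$ (Lemma \ref{lemma:kill}).
\end{itemize}
Applying the first step $r+1$ times and then the other two gives $R_k(g)=0$.
Apart from textbook facts, the only input is a connectivity theorem of Hatcher--Vogtmann
\cite{HatcherVogtmann}. It does not involve markings, and it is also the starting point of \cite{Putman}.

\p{Earlier work}
The idea of treating all markings together, with a distinguished stabilizing element, comes from
the work of Ellenberg--Venkatesh--Westerland on Hurwitz spaces \cite{EVW}; see also Randal-Williams's
exposition \cite{RWBourbaki}. The closest work to ours is that of Catanese--L\"onne--Perroni \cite{CLP},
who carry this method over to genus stabilization for finite $\Lambda$. They form the graded ring of orbits of
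markings and develop the homological algebra of its modules. Lemma \ref{lemma:kill} is what allows us to do
without such algebra. Relative spectral sequences, and conjugation arguments showing that a map between relative
groups vanishes, are familiar from the proofs of Harer's theorem by Boldsen \cite{Boldsen} and
Randal-Williams \cite{RWResolutions}; see Wahl's survey \cite{Wahl}. Finally, the existence of a trivially
marked handle is due to Dunfield--Thurston \cite[Proposition 6.16]{DunfieldThurston} for finite groups
and appears in \cite[\S 3.2]{Putman} for abelian groups. We include proofs.

\p{Outline}
We bound $d(\Lambda)$ in \S \ref{section:markings}. The two lemmas about $R_k(g)$ are
in \S \ref{section:relative}, and \S \ref{section:proof} deduces the theorems.

\p{Conventions}
Homology has integer coefficients unless others are shown. We use the following facts from
\cite[Chapters 1, 3, 4 and 6]{FarbMargalit}: the change of coordinates principle; the injectivity of
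$\Mod_g \rightarrow \Mod_{g+1}$; the generation of $\Mod_2$ by Dehn twists about nonseparating curves; and the
realization of primitive homology classes by nonseparating simple closed curves.

\section{Destabilizing markings}
\label{section:markings}

This section sets up notation for markings and then estimates $d(\Lambda)$.

\p{Markings as words}
Let $T$ be a square with a handle attached in its interior. Our model for $\Sigma_g^1$ is a row
$T_1 \cup \cdots \cup T_g$ of copies of $T$, glued along their vertical sides. The bottom
edge $I$ of the row serves as the basepoint. Then $\pi_1(\Sigma_g^1)$ is the free product of the $\pi_1(T_i)$, so
the set $\cM_g$ of $\Lambda$-markings of $\Sigma_g^1$ is the set of words of length $g$ in the alphabet $\cM_1$.
If $e \in \cM_1$ is the trivial marking, the stabilization of $\mu$ is the word $\mu e$. (Pushing $\Sigma_g^1$ into the interior
of $\Sigma_{g+1}^1$ gives the picture used in \cite{Putman}.)

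Placing mapping classes side by side gives a homomorphism $\Mod_a \times \Mod_b \rightarrow \Mod_{a+b}$, written
$(f,h) \mapsto f \bs h$, and $(f \bs h)(\nu\mu) = f(\nu)h(\mu)$. We take $\Mod_0$ to be trivial and $\cM_0$ to consist
of the empty word. Write $\mu_1 \sim \mu_2$ for markings in the same orbit. Applying the definition of $d=d(\Lambda)$
repeatedly to subwords of length $d+1$, from right to left, we find:
\begin{equation}
\label{eqn:destab}
\text{if $g \geq d$, then every $\mu \in \cM_g$ satisfies $\mu \sim \nu e^{g-d}$ for some $\nu \in \cM_d$.}
\end{equation}

\begin{lemma}
\label{lemma:destab}
Let $\Lambda$ be a group.
\begin{itemize}
\item[(a)] If $\Lambda$ is cyclic, then $d(\Lambda) \leq 1$.
\item[(b)] If $N$ is a normal subgroup of $\Lambda$, then $d(\Lambda) \leq d(\Lambda/N) + d(N)$.
\item[(c)] If $\Lambda$ is finite, then $d(\Lambda) \leq |\Lambda|-1$.
\end{itemize}
In particular, $d(A) \leq \rank(A)$ for every finitely generated abelian group $A$, and $d(\Lambda)<\infty$ for every
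virtually polycyclic group $\Lambda$.
\end{lemma}
\begin{proof}
(a) A marking of $\Sigma_2^1$ factors through a homomorphism $\HH_1(\Sigma_2^1) \rightarrow \Z$. This is a multiple of
algebraic intersection with a primitive class, hence with a nonseparating simple closed curve. A mapping class that moves
the curve into $T_1$ makes the marking trivial on $T_2$.

(b) Assume the right side is finite, and consider a word of length $d(\Lambda/N)+d(N)+1$. By \eqref{eqn:destab} for the induced
$\Lambda/N$-marking, we may assume that its last $d(N)+1$ letters take values in $N$. A mapping class supported on these handles
then makes the last letter trivial.

(c) Let $\Theta_n$ be the ribbon graph with two vertices joined by $n$ edges, arranged in the same cyclic order at
both vertices; this is the ``disordered'' arrangement of \cite{HVW}. A boundary curve of its thickening advances by two edges on each round trip
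between the vertices. For $n=2g+1$ there is therefore one boundary component, and by Euler characteristic the thickening is $\Sigma_g^1$.

Take $g = |\Lambda|$ and $\mu \in \cM_g$. Join the first vertex of $\Theta_{2g+1}$ to the basepoint, and direct the edges
$\alpha_0,\ldots,\alpha_{2g}$ away from that vertex. Three of the $2|\Lambda|+1$ elements
$\mu(\alpha_i \alpha_0^{-1})$ coincide. The corresponding edges form a copy of $\Theta_3$, whose thickening is a one-holed
torus on which $\mu$ is trivial. By change of coordinates, some $f \in \Mod_g$ carries this torus to $T_g$ up to isotopy,
and the word $f(\mu)$ ends in $e$.

The last assertions follow from (a)--(c), since $A$ has a filtration with $\rank(A)$ cyclic quotients
and a virtually polycyclic group has a finite subnormal series with cyclic or finite quotients.
\end{proof}

\section{Relative homology}
\label{section:relative}

We define the groups $R_k(g)$ in \S \ref{section:space} and recall the Hatcher--Vogtmann complex in \S \ref{section:chains}.
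The two main lemmas follow in \S \ref{section:generate} and \S \ref{section:kill}.

\subsection{The space of all markings}
\label{section:space}

Let $B_g$ be the classifying space of the groupoid with object set $\cM_g$ and a morphism
$\mu \rightarrow f(\mu)$ for each $\mu \in \cM_g$ and $f \in \Mod_g$. Its components correspond to the orbits of markings, and
\begin{equation}
\label{eqn:sum}
\HH_k(B_g) = \HH_k(\Mod_g;\Z[\cM_g]) = \bigoplus_{[\mu] \in \cM_g/\Mod_g} \HH_k(\Torelli(\Sigma_g^1,\mu)).
\end{equation}
The functor $\mu \mapsto \mu e$, $f \mapsto f \bs 1$ makes $B_{g-1}$ a subspace of $B_g$. With $B_g = \emptyset$ for $g<0$, set
\[R_k(g) = \HH_k(B_g,B_{g-1}).\]

\p{Adding handles on the left}
For $\nu \in \cM_a$, the functor $\mu \mapsto \nu\mu$, $f \mapsto 1 \bs f$ gives a map $L_{\nu}\colon B_g \rightarrow B_{a+g}$.
It commutes with stabilization, which takes place on the right, and so induces
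\[L_{\nu}\colon R_k(g) \longrightarrow R_k(a+g).\]
These maps satisfy $L_{\nu_1\nu_2} = L_{\nu_1} L_{\nu_2}$.

\p{Conjugation}
An element $t \in \Mod_g$ acts on $B_g$ by the functor $c_t$ given by $\mu \mapsto t(\mu)$, $f \mapsto tft^{-1}$.
The morphisms labeled by $t$ form a natural isomorphism from the identity to $c_t$, so $c_t$ acts trivially on $\HH_k(B_g)$.
If $t \in \Mod_{g-1} \bs 1$, the resulting homotopy preserves $B_{g-1}$, so $c_t$ also acts trivially on $R_k(g)$.

\subsection{Tethered chains}
\label{section:chains}

A {\em tethered chain} in $\Sigma_g^1$ consists of simple closed curves $a$ and $b$ that cross at exactly one point,
together with an embedded arc that runs from the interior of $I$ to $b \setminus a$ and is otherwise disjoint from both curves.
We consider tethered chains up to isotopy, allowing the foot of the arc to slide along $I$. A {\em $p$-system} is a set of $p$
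tethered chains with disjoint representatives. Its members are ordered by the positions of their feet.
Let $X_g$ be the simplicial complex whose $(p-1)$-simplices are the $p$-systems.

\begin{theorem}[{Hatcher--Vogtmann \cite[Introduction and \S 5]{HatcherVogtmann}}]
\label{theorem:hv}
The complex $X_g$ is $\frac{g-3}{2}$-connected.
\end{theorem}

Fix a tethered chain in $T$, and let $v_i$ be its copy in $T_i$. Cutting $\Sigma_g^1$ along a $p$-system leaves
a copy of $\Sigma_{g-p}^1$, so $p \leq g$. By change of coordinates, $\Mod_g$ is transitive on $p$-systems, and the stabilizer of a system is
the mapping class group of the cut surface. In particular, the stabilizer of $\{v_1,\ldots,v_p\}$ is
$1 \bs \Mod_{g-p}$ and the stabilizer of $v_g$ is $\Mod_{g-1} \bs 1$.

\subsection{Generating the relative groups}
\label{section:generate}

The usual spectral sequence, in relative form, gives the following.

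\begin{lemma}
\label{lemma:generate}
Let $k \geq 1$ and $g \geq 2k+1$. If $R_{k-p+1}(g-p)=0$ for $2 \leq p \leq k+1$, then
\[R_k(g) = \sum_{\nu \in \cM_1} L_{\nu}\left(R_k(g-1)\right).\]
\end{lemma}
\begin{proof}
Let $K_p(g)$ be the free abelian group on the $p$-systems in $\Sigma_g^1$, with $K_0(g) = \Z$. Thus $K_{\bullet}(g)$ is the augmented chain complex of
$X_g$ shifted up by one, and Theorem \ref{theorem:hv} says that it is exact in degree $j$ when $g \geq 2j+1$. Writing $C_{\bullet}$ for the bar complex, let
$D(g)$ be the total complex of
\[C_{\bullet}\left(\Mod_g;\ \Z[\cM_g] \otimes K_{\bullet}(g)\right).\]
Filtering by bar degree shows that $\HH_j(D(g))=0$ when $g \geq 2j+1$. The inclusion $\Sigma_{g-1}^1 \subset \Sigma_g^1$ and the map $\mu \mapsto \mu e$ induce a
chain map $D(g-1) \rightarrow D(g)$. Both $\HH_k(D(g))$ and $\HH_{k-1}(D(g-1))$ vanish, so the mapping cone has trivial $\HH_k$.

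Now filter the cone by the degree $p$ in $K_{\bullet}$. For $p \leq g$, the module $K_p(g)$ is induced from the trivial module over $1 \bs \Mod_{g-p}$, and this subgroup
fixes the first $p$ letters of every marking. By Shapiro's lemma, the map
\[\bigoplus_{\nu \in \cM_p} C_{\bullet}\left(\Mod_{g-p};\Z[\cM_{g-p}]\right) \longrightarrow C_{\bullet}\left(\Mod_g;\Z[\cM_g] \otimes K_p(g)\right)\]
given on the summand $\nu$ by $z \mapsto L_{\nu}(z) \otimes \{v_1,\ldots,v_p\}$ is a quasi-isomorphism. For $p>g$ we read both sides as zero.
These maps commute with the passage from $g-1$ to $g$. The spectral sequence of the cone therefore has
\[E^1_{p,q} = \bigoplus_{\nu \in \cM_p} R_q(g-p) \qquad (p,q \geq 0),\]
and $d^1\colon E^1_{1,k} \rightarrow E^1_{0,k} = R_k(g)$ is $L_{\nu}$ on the summand $\nu$.
We know that $E^{\infty}_{0,k}=0$. For $p \geq 2$, the source of the differential $d^p$ into position $(0,k)$ is a subquotient
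of $E^1_{p,k-p+1}$, which is zero by hypothesis. Hence $d^1$ is onto.
\end{proof}

\subsection{Adding a trivial handle}
\label{section:kill}

The next lemma is the heart of the proof. It requires no stable range.

\begin{lemma}
\label{lemma:kill}
For all $g \geq 1$ and $k \geq 0$, the map $L_e\colon R_k(g) \rightarrow R_k(g+1)$ is zero.
\end{lemma}
\begin{proof}
For a tethered chain $u$ in $\Sigma_{g+1}^1$, let $B(u) \subset B_{g+1}$ be the classifying space of the subgroupoid formed by the markings
that are trivial on $u$ and the mapping classes that fix $u$. Then $c_t(B(u)) = B(t(u))$.
Put $v = v_1$ and $w = v_{g+1}$, and let $N \subset B(v) \cap B(w)$ be the subspace formed by the markings $e\mu e$ and the mapping classes
$1 \bs f \bs 1$, for $\mu \in \cM_{g-1}$ and $f \in \Mod_{g-1}$. The map $L_e$ identifies $(B_g,B_{g-1})$ with $(B(v),N)$, while
$B(w)$ is the standard copy of $B_g$ in $B_{g+1}$. So the map in the lemma is the composition
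\[\HH_k(B(v),N) \stackrel{i}{\longrightarrow} \HH_k(B_{g+1},N) \stackrel{j}{\longrightarrow} \HH_k(B_{g+1},B(w)).\]
We will find a mapping class that takes $v$ to $w$ and acts trivially on the middle group.

Let $W \cong \Sigma_2^1$ be the union of $T_1$, $T_{g+1}$ and a thin strip along $I$, and let $\Mod(W)$ act on $\Sigma_{g+1}^1$ through
extension by the identity. Each $t \in \Mod(W)$ commutes with every $1 \bs f \bs 1$, since the latter can be supported off $W$.
It also fixes every marking $e \mu e$. Indeed, such a marking is trivial on $\pi_1(W)$ and so factors through the
fundamental group of the quotient space $\Sigma_{g+1}^1/W$, on which $t$ induces the identity. Thus $c_t$ is the identity on $N$.

It follows that $\Mod(W)$ acts on the exact sequence
\[\HH_k(B_{g+1}) \longrightarrow \HH_k(B_{g+1},N) \longrightarrow \HH_{k-1}(N),\]
and acts trivially on both outer terms. For $s,t \in \Mod(W)$, the endomorphism $c_t-1$ of the middle term lands in the image of $\HH_k(B_{g+1})$, which
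$c_s-1$ kills. So $(c_s-1)(c_t-1)=0$, and by symmetry $c_s$ and $c_t$ commute on the middle term. Hence the commutator subgroup of $\Mod(W)$ acts trivially on
$\HH_k(B_{g+1},N)$.

Both $v$ and $w$ are tethered chains in $W$, so some $t_0 \in \Mod(W)$ takes $v$ to $w$. Let $\tau$ be the Dehn twist about
a nonseparating curve in $T_{g+1}$; it fixes $v$. Nonseparating twists generate $\Mod(W)$ and are all conjugate, so $\tau$ generates the abelianization of $\Mod(W)$.
For a suitable integer $m$, the element $t = t_0 \tau^m$ therefore lies in the commutator subgroup, and it still takes $v$ to $w$.

For $x \in \HH_k(B(v),N)$ we now have $i(x) = c_t(i(x))$. The right side lies in the image of $\HH_k(B(w),N)$, which $j$ kills.
\end{proof}

\begin{corollary}
\label{corollary:kill}
Let $r \geq d(\Lambda)$ and $g \geq 1$. Then $L_{\nu}\colon R_k(g) \rightarrow R_k(g+r+1)$ is zero for every $\nu \in \cM_{r+1}$.
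\end{corollary}
\begin{proof}
By \eqref{eqn:destab}, there are $f \in \Mod_{r+1}$ and $\nu_0 \in \cM_r$ with $f(\nu) = \nu_0 e$. Since $g \geq 1$, the element
$t = f \bs 1$ of $\Mod_{g+r+1}$ is supported off the last handle, so $c_t$ acts trivially on $R_k(g+r+1)$. On $R_k(g)$ we thus have
\[L_{\nu} = c_t L_{\nu} = L_{f(\nu)} = L_{\nu_0} L_e = 0. \qedhere\]
\end{proof}

\section{Proof of stability}
\label{section:proof}

Fix an integer $r \geq d(\Lambda)$. We first prove stability for all markings together, and then separate the orbits.

\begin{proposition}
\label{proposition:vanish}
We have $R_k(g) = 0$ whenever $g > (r+2)k+r$.
\end{proposition}
\begin{proof}
We use induction on $k$. For $g>r$, every component of $B_g$ meets $B_{g-1}$ by \eqref{eqn:destab}. This is the case $k=0$.

Let $k \geq 1$. Lemma \ref{lemma:generate} applies in every genus $n > (r+2)k$. Indeed, $n \geq 2k+1$, and for $2 \leq p \leq k+1$ we have
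\[n-p > (r+2)k-p = (r+2)(k-p+1)+r+(r+1)(p-2) \geq (r+2)(k-p+1)+r,\]
so $R_{k-p+1}(n-p)=0$ by induction. Given $g > (r+2)k+r$, we may therefore apply the lemma for $n = g,g-1,\ldots,g-r$. This yields
\[R_k(g) = \sum_{\nu \in \cM_{r+1}} L_{\nu}\left(R_k(g-r-1)\right).\]
As $g-r-1 \geq 1$, every term vanishes by Corollary \ref{corollary:kill}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem:general}]
By Proposition \ref{proposition:vanish} and the long exact sequence of the pair $(B_{g+1},B_g)$, the map
\begin{equation}
\label{eqn:total}
\HH_k(B_g) \longrightarrow \HH_k(B_{g+1})
\end{equation}
is surjective for $g \geq (r+2)k+r$ and injective for $g \geq (r+2)(k+1)+r = (r+2)k+2r+2$.

The theorem is trivial for $k=0$, so let $k \geq 1$. In both ranges we then have $g \geq 2r+2$. Injectivity of \eqref{eqn:total} in degree $0$ shows that
distinct orbits of markings have stabilizations in distinct orbits. With respect to \eqref{eqn:sum}, the map \eqref{eqn:total} thus
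sends distinct summands to distinct summands, and on the summand of $\mu$ it is \eqref{eqn:stab}. So \eqref{eqn:stab} is surjective or injective whenever \eqref{eqn:total} is.
\end{proof}

\begin{proof}[Proof of Theorems \ref{maintheorem:abelian} and \ref{maintheorem:finite}]
By Lemma \ref{lemma:destab}, Theorem \ref{maintheorem:general} applies with $r = \rank(A)$ and with $r = |\Lambda|-1$, respectively.
\end{proof}

\end{document}
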